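\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\zh}{\hat{\z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\qb}{\overline{\q}}
\newcommand{\p}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\hat{\OO}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\gal}{\Gal(\qb/\q)}
\newcommand{\galk}{\Gal(\qb/K)}
\newcommand{\gt}{\mathcal{GT}}
\newcommand{\gtz}{\gt_{\!1}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\NS}{\operatorname{NS}}

\newtheoremstyle{dash}{}{}{\itshape}{}{\scshape}{~--}{ }{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{dash}
\newtheorem{lem}{Lemma}[section]
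\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title[A reciprocity law for convex dessins]{A reciprocity law for convex dessins d'enfants\\ and the Galois orbits of fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We call a dessin d'enfant {\em convex} when its valencies are bounded by one of the Euclidean triples $(3,2,6)$, $(4,2,4)$, $(3,3,3)$. We prove that the moduli field of such a dessin lies in an abelian extension of $\q(\sqrt{-3})$ or $\q(i)$.

For the convex tilings of the sphere by triangles or squares, which include the fullerenes, we determine the Galois action completely. A tiling gives rise, by topology alone, to an ideal and a definite lattice of rank $18$. Together these are a complete invariant of its orbit over the quadratic field, and the action on the orbit is an explicit reciprocity law for a ring class field.

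As an application we find sets of about $k^9$ dessins of degree $6k$, with one passport and with alternating monodromy group $G$, which are permuted arbitrarily by the Grothendieck-Teichmüller group of $G$ and yet break into $k^{8+o(1)}$ Galois orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $(a,b,m)$ be one of the triples $(3,2,6)$, $(4,2,4)$, $(3,3,3)$, which are, up to order, the solutions of $1/a+1/b+1/m=1$. A dessin d'enfant $\beta\colon X\to\p$ will be called {\em convex} when
\begin{enumerate}
\item[(i)] its valencies (ramification indices) above $0,1,\infty$ are at most $a,b,m$ respectively.
\end{enumerate}
It will be called a {\em convex tiling} when, in addition,
\begin{enumerate}
\item[(ii)] $m$ is $6$ or $4$, the genus of $X$ is $0$, and the valencies above $0$ and $1$ are exactly $a$ and $b$.
\end{enumerate}
So a convex tiling is an oriented sphere glued from triangles, at most six at each vertex, or from squares, at most four at each vertex. The vertices are the points above $\infty$. A triangulation whose vertices all have valency $5$ or $6$ is a {\em fullerene} (the molecule of that name is the dual graph). The aim of this paper is to compute the action of $\gal$ on these objects.

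A central problem about dessins, going back to Grothendieck, is to read the Galois action off the combinatorics. In \cite{guillot}, Guillot attaches to each finite group $G$ a finite group $\gt(G)$, through which $\gal$ acts on the dessins with monodromy group $G$. Cyclic groups recover the cyclotomic character. At the end of that paper he asks for another infinite family on which the resulting representation of $\gal$ can be understood, as a generalization of this character. Some restriction is certainly needed. González-Diez and Jaikin-Zapirain \cite{gj} have proved that $\gal$ acts faithfully on the regular dessins of any given hyperbolic type, so bounding the valencies by a hyperbolic triple still leaves all of $\gal$ to deal with.

The Euclidean bounds are the borderline case. Thurston \cite{thurston} has parametrized the convex triangulations by the positive vectors of a Hermitian lattice of signature $(1,9)$. Engel and Smillie \cite{es1,es2} have extended this to other tiles and have counted the tilings; there are about $k^9$ fullerenes with $2k$ faces, all with the same passport. Uludağ and Sağlam \cite{us} proposed the study of the Galois action on Thurston's triangulations, a project also surveyed in \cite{ajp}. To our knowledge the action was understood only for dessins coming from a flat torus, where the answer is classical complex multiplication (see \cite{singerman}), and for individual small examples, such as those in \cite{as}.

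\[ \star\star\star \]

Here are our results. We write $\mu$ for the group of $m$-th roots of unity, $K=\q(\mu)$, $\OO=\z[\mu]$, and $D\in\{-3,-4\}$ for the discriminant of $K$. The {\em moduli field} $M_X$ of a dessin $X$ is the fixed field of its stabilizer in $\gal$. After some preliminaries in Sections \ref{sec-gen} and \ref{sec-example}, we attach a K3 surface to each convex dessin of genus $0$ in Section \ref{sec-k3}, and we obtain the following in Section \ref{sec-rec}.

\begin{thm}\label{thm-abelian}
The moduli field of any convex dessin is contained in the maximal abelian extension $K^{ab}$ of $K$.
\end{thm}

For convex tilings the same section gives a complete answer. Such a tiling $X$ has degree $mk$ for some integer $k$: it consists of $2k$ triangles, or of $k$ squares. A path between vertices of valency $<m$ unfolds in the plane to a vector of $\OO$. These vectors generate an ideal $\ia$, the {\em content} of $X$, and the integer $d=k/N(\ia)$ is the {\em level} of $X$. We shall also define a negative definite lattice $W$ of rank $18$, with an action of $\mu$, and an isomorphism
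\[ \gamma\colon W^*/W\longrightarrow \ia/d\sqrt D\,\ia\,. \]
The triple $(W,\ia,\gamma)$ is the {\em symbol} of $X$. Its computation does not require an equation for $\beta$. For a fullerene, $W$ is just the orthogonal complement of Thurston's vector.

The group $\galk$ acts on the torsion points of the elliptic curve $\C/\OO$ through a character $s$ with values in $\Oh^\times$. The role of the cyclotomic character will be played by the anticyclotomic character $\psi=s/\bar s$.

\begin{thm}\label{thm-rec}
A convex tiling is determined by its symbol. If $X$ has symbol $(W,\ia,\gamma)$ and $\tau\in\galk$, then $\tau X$ has symbol $(W,\ia,\psi(\tau)\gamma)$.

In particular, if $\varpi$ is a prime of $\OO$ not dividing $6d$, a Frobenius element at $\varpi$ acts by multiplying $\gamma$ by $\varpi/\bar\varpi$.
\end{thm}

Since complex conjugation takes a dessin to its mirror image, this describes the action of the whole of $\gal$. The orbits and the fields follow. Let $K_d$ be the ring class field of $K$ of conductor $d$.

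\begin{thm}\label{thm-orbits}
Fix $m=6$ or $m=4$.
\begin{enumerate}
\item Two convex tilings are conjugate under $\galk$ if and only if they have the same content and there is a $\mu$-equivariant isometry between their lattices.
\item If $X$ has level $d$, then $KM_X\subset K_d$, and the degree $[K_d:KM_X]$ is bounded by an absolute constant.
\item The moduli fields of the convex tilings generate the union of the fields $K_d$.
\end{enumerate}
\end{thm}

The exact subfield in (2) is given in proposition \ref{prop-field}. In Section \ref{sec-full} we make the lattice explicit for fullerenes, and we compare the Galois action with that of the subgroup $\gtz(G)\subset\gt(G)$ studied in \cite{guillot}.

\begin{thm}\label{thm-count}
For $k$ even, let $\mathscr F_k$ be the set of fullerenes with $2k$ faces, content $\OO$ and monodromy group $G=A_{6k}$. As $k\to\infty$:
\begin{enumerate}
\item $|\mathscr F_k|$ lies between two positive multiples of $k^9$;
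\item every permutation of $\mathscr F_k$ is induced by an element of $\gtz(G)$;
\item every Galois orbit in $\mathscr F_k$ has size $k^{1+o(1)}$, so there are $k^{8+o(1)}$ orbits.
\end{enumerate}
\end{thm}

Thus the lattice $W$ is a Galois invariant which is not accounted for by the passport, by the monodromy group, or by $\gt(G)$.

\[ \star\star\star \]

Several ingredients are borrowed. The elliptic K3 surface of a convex triangulation appears in Laza's paper \cite{laza}. K3 surfaces of Picard number $20$ were classified by Shioda and Inose \cite{si}, and their Galois conjugates were determined, in terms of class groups, by Shimada \cite{shimada} and Schütt \cite{schutt}. Our theorem \ref{thm-periods} is an instance of complex multiplication for K3 surfaces (see Rizov \cite{rizov}), although it is proved here directly. The point we add is that the surface of a convex dessin has Picard number $20$, and that the Belyi map itself, not only the surface, can be recovered from cohomological data on which the Galois action is known.

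\section{Generalities}\label{sec-gen}

We view $\qb$ as a subfield of $\C$. A dessin is a connected, smooth, projective curve $X$ over $\qb$ with a map $\beta\colon X\to\p$ unramified outside $0,1,\infty$. The norm from $K$ to $\q$ is written $N$, and $\Oh=\OO\otimes\zh$.

\subsection{The elliptic curve}

Let $E=\C/\OO$, and let $\beta_0\colon E\to\p$ be the quotient by $\mu$. We use the following models over $\q$:
\[ \begin{array}{lll}
m=6: & y^2=x^3+1\,, & \beta_0=-x^3\,,\\
m=4: & y^2=x^3-x\,, & \beta_0=x^2\,,\\
m=3: & y^2=x^3+1\,, & \beta_0=(1+y)/2\,.
\end{array} \]
The valencies of $\beta_0$ are $a,b,m$, and the only point above $\infty$ is the origin. We also regard $\beta_0$ as a function on $\C$, whose fibres are the orbits of the triangle group $\OO\rtimes\mu$.

The endomorphisms of $E$ are defined over $K$, so $\galk$ acts on the Tate module $\Oh$ of $E$ through a character $s\colon\galk\to\Oh^\times$. By the Weil pairing, $s\bar s$ is the cyclotomic character. We shall need two consequences of the main theorem of complex multiplication (\cite{silverman}, chapter II). First, $s$ induces the isomorphism $\Gal(K^{ab}/K)\cong\Oh^\times/\OO^\times$ of class field theory, or its inverse, according to conventions. Second, a Frobenius element at a prime $\varpi\nmid6$ acts on the torsion prime to $\varpi$ as a unit multiple of $\varpi$. We put $\psi=s/\bar s$.

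\subsection{Flat coordinates}

Let $(X,\beta)$ be convex. A {\em flat coordinate} is a local holomorphic function $w$ on $X$ with $\beta_0(w)=\beta$. Any two are related by $w'=\zeta w+t$ with $\zeta\in\mu$ and $t\in\OO$.

Let $P$ have valency $e$, and let $c\ge e$ be the valency of $\beta_0$ above $\beta(P)$. Near $P$ we have $w=w_0+z^{e/c}$, for a suitable local coordinate $z$. When $e<c$ we call $P$ a {\em cone point}; going around it rotates $w$ about $w_0$ by $\exp(2i\pi e/c)\ne1$. The complement of the cone points is written $X^\circ$.

The differential $q=(dw)^m$ is globally defined. It has no zeros, and its poles are the cone points, with order $m(1-e/c)\le m-1$. Computing its degree, we find two possibilities: either $X$ has genus $1$ and no cone point, or $X$ has genus $0$ and the orders of the poles add up to $2m$. In genus $0$ we write $\mu_X\subset\mu$ for the group generated by the rotations at the cone points. The loops around these points generate $\pi_1(X^\circ)$, so $\mu_X$ consists of all the $\zeta$ that arise from the analytic continuation of $w$.

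\begin{lem}\label{lem-q}
Let $\beta$ and $\beta'$ be convex dessins on the same curve $X$ of genus $0$, with the same differential $q$. Then $\beta=\beta'$ in each of the following cases:
\begin{enumerate}
\item $\beta(P)=\beta'(P)$ for some $P$, and $\beta_0$ is totally ramified above this value;
\item $m=6$ and $\mu_X=\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
We may choose flat coordinates with $w'=w+t$ for some $t\in\C$, and it is enough to show that $t\in\OO$. In case (1) we work in a sector at $P$. The limits of $w$ and $w'$ at $P$ have the same image in $E$, whence the claim. In case (2), some loop changes $w$ into $\zeta w+t_1$, with $\zeta$ of order $6$ and $t_1\in\OO$. It changes $w'$ into $\zeta w'+t_1+(1-\zeta)t$. So $(1-\zeta)t\in\OO$, and $1-\zeta$ is a unit.
\end{proof}

\subsection{Content and level}\label{subsec-content}

For $\alpha\in\OO$ non-zero, let $\lambda_\alpha$ be the rational function with $\beta_0(\alpha u)=\lambda_\alpha(\beta_0(u))$. If $\beta$ is convex then so is its {\em subdivision} $\lambda_\alpha\circ\beta$, which has flat coordinate $\alpha w$ and the same cone points.

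Now let $X$ be a convex tiling of degree $mk$. Its cone points lie above $\infty$, so the integral of $dw$ along a path in $X^\circ$ which begins and ends at cone points belongs to $\OO$. The {\em content} $\ia$ is the ideal generated by these integrals. It is not zero, as one sees from a shortest segment between distinct cone points. We say that $X$ is {\em reduced} when $\ia=\OO$.

Write $\ia=(\alpha)$, and normalize $w$ to vanish at a cone point. Its monodromy is generated by rotations about points of $\ia$, so $\beta_1=\beta_0(w/\alpha)$ is single-valued. This is a reduced convex tiling, and $\beta=\lambda_\alpha\circ\beta_1$. The degree of $\beta_1$ is $md$, where $d=k/N(\ia)$ is the {\em level} of $X$; in particular $d$ is an integer.

\subsection{Ring class fields}

Here $m$ is $6$ or $4$, so that $\mu=\OO^\times$. The field $K_d$ corresponds to the subgroup $\mu\cdot(\zh+d\Oh)^\times$ of $\Oh^\times$. For $d>1$ its degree is
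\begin{equation}\label{eq-h}
[K_d:K]=\frac{2d}{m}\prod_{\ell\mid d}\Big(1-\Big(\frac D\ell\Big)\frac1\ell\Big)\,,
\end{equation}
and $K_d=K(j(\z+d\OO))$; see \cite{cox}, theorems 7.24 and 11.1. The norm of an element of $\OO/d\sqrt D\,\OO$ is well-defined modulo $dD$, and we put
\[ U_d=\{\,c\in\OO/d\sqrt D\,\OO : N(c)\equiv1 \bmod dD\,\}\,. \]

\begin{lem}\label{lem-ring}
The character $\psi$ induces an isomorphism $\Gal(K_d/K)\cong U_d/\mu$.
\end{lem}

\begin{proof}
We must study the map $\Oh^\times\to U_d/\mu$ sending $s$ to $s/\bar s$. Write $\OO=\z[\theta]$ with $\theta-\bar\theta=\sqrt D$. If $s=x+y\theta$, then $s/\bar s-1=y\sqrt D/\bar s$. So $s/\bar s$ is always congruent to $1$ modulo $\sqrt D$, and it is congruent to $1$ modulo $d\sqrt D$ exactly when $s\in\zh+d\Oh$. The elements of $\mu$ congruent to $1$ modulo $\sqrt D$ are the squares $\zeta^2=\zeta/\bar\zeta$. Hence the kernel is $\mu\cdot(\zh+d\Oh)^\times$.

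For surjectivity, let $c\in\OO$ satisfy $N(c)\equiv1$ modulo $dD$. As $\mu$ maps onto $(\OO/\sqrt D\,\OO)^\times$, we may assume $c\equiv1$ modulo $\sqrt D$. The elements
\[ s_1=\frac{1-c}{\sqrt D}\qquad\textnormal{and}\qquad s_2=\frac{\theta-c\bar\theta}{\sqrt D}=1+\bar\theta s_1 \]
then lie in $\OO$. Each has the form $t+c\bar t$ with $\sqrt D\,t\in\OO$, so that
\[ c\bar s_i-s_i=(N(c)-1)\,t\equiv0\mod d\sqrt D\,. \]
Let $\ell$ be a prime dividing $dD$, and let $\mathfrak l$ be a prime of $\OO$ above it. One of the $s_i$ lies outside $\mathfrak l$, and by the congruence so does $\bar s_i$. This $s_i$ is thus a unit in $\OO\otimes\z_\ell$. Take it as the $\ell$-component of $s$, and take $1$ at the primes not dividing $dD$. Then $s/\bar s\equiv c$.
\end{proof}

\section{An elementary example: tori and tetrahedra}\label{sec-example}

The dessins obtained by folding a flat torus can be handled with the curve $E$ alone. This material is classical, but we shall use it.

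\begin{prop}\label{prop-tori}
If a convex dessin has genus $1$, or has genus $0$ and $\mu_X=\{\pm1\}$, then $M_X\subset K^{ab}$.
\end{prop}

\begin{proof}
In both cases we have $e=c$ or $e=c/2$ at every point, so the valencies divide $a,b,m$ respectively. Thus $X=\C/\Delta$ for a subgroup $\Delta$ of finite index in the triangle group $\OO\rtimes\mu$. If $\Delta$ contains $f\OO$, with $f\ge1$ an integer, then $X$ is the quotient of the dessin $(E,\beta_0(fu))$ by a group of maps $u\mapsto\zeta u+t$, where $t$ is an $f$-torsion point. All of this is defined over $K^{ab}$.
\end{proof}

For example, take $m=6$ or $4$, let $\OO_f=\z+f\OO$, and put
\[ X_f=\C/(2\OO_f\rtimes\{\pm1\})\,. \]
This is a reduced convex tiling of level $2f$. It has four cone points, so its shape is that of a tetrahedron, possibly flattened. The double cover branched at these points is the elliptic curve $\C/2\OO_f$. Any Galois element fixing $X_f$ must fix the $j$-invariant of this curve, and so
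\begin{equation}\label{eq-tetra}
K_f\subset KM_{X_f}\,.
\end{equation}

A typical convex tiling is not covered by a flat torus. Its place will be taken by a K3 surface.

\section{The surface of a convex dessin}\label{sec-k3}

Throughout this section $X$ is a convex dessin of genus $0$ and degree $n$. We refer to \cite{ss} for elliptic surfaces and to \cite{huybrechts} for K3 surfaces.

\subsection{Construction}

Let $C$ be the normalization of $X\times_{\p}E$, which may be disconnected. The group $\mu$ acts on $C$ with quotient $X$, freely above $X^\circ$, and the flat coordinates define an equivariant map $w\colon C\to E$. Let $\zeta\in\mu$ act on $C\times E$ as $(\zeta,\zeta^{-1})$. We define $S\to X$ to be the relatively minimal elliptic surface birational to $(C\times E)/\mu$, and $S^\circ$ to be the part above $X^\circ$.

Each point of $E$ fixed by $\mu$ gives a section of $S$, the origin giving the zero section. The group $\mu$ still acts on $S$, through the factor $E$. The whole construction commutes with $\galk$. If $u$ is the coordinate on the factor $E=\C/\OO$, the form
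\[ \Omega=dw\wedge du \]
descends to $S^\circ$, and $\zeta^*\Omega=\zeta\Omega$ for $\zeta\in\mu$.

To identify $S$, choose a coordinate $z$ on $X$ which is finite at the cone points. Then $q=(dz)^m/F(z)$, where $F$ is a polynomial of degree $2m$ whose roots have multiplicity at most $m-1$. The function $r=dz/dw$ on $C$ satisfies $r^m=F$. The functions $\xi=r^2x$ and $\eta=r^3y$ on $C\times E$ are invariant, and they give the equation
\[ \eta^2=\xi^3+F(z)^{6/m}\quad(m=3,6)\,,\qquad\eta^2=\xi^3-F(z)\,\xi\quad(m=4)\,. \]
By the bound on the multiplicities this Weierstrass equation is minimal, and by the degree of $F$ it defines a K3 surface. The form $\Omega$ is a constant multiple of $dz\wedge d\xi/\eta$, so it spans $H^{2,0}(S)$. The singular fibres are those above the cone points. They are of additive type, hence simply connected, and for $m=3$ or $4$ they are all reducible.

\subsection{Periods}

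Let $H=H^2(S,\z)$, identified with $H_2(S,\z)$. It is an even unimodular lattice of rank $22$. Define
\[ \per\colon H\longrightarrow\C\,,\qquad\per(y)=\int_y\Omega\,. \]
We let $\mu$ act on $H$ by push-forward, so that $\per$ is $\mu$-equivariant. Likewise let $\per_0$ be the period map of $\Omega_0=du_1\wedge du_2$ on $E\times E$. On $H_2(E\times E,\z)=\bigwedge^2_\z(\OO^2)$ it is given by
\begin{equation}\label{eq-det}
\per_0\big((x_1,x_2)\wedge(y_1,y_2)\big)=x_1y_2-x_2y_1\,.
\end{equation}

Choose a smooth projective model $Z$ of $C\times E$, over $\qb$, on which the natural maps $p\colon Z\to S$ and $p_0\colon Z\to E\times E$ are morphisms. Their degrees are $m$ and $n$, and $p^*\Omega=p_0^*\Omega_0$. As $\Omega_0\cdot\bar\Omega_0=|D|$, we get
\begin{equation}\label{eq-compare}
m\per(y)=\per_0(p_{0*}p^*y)\qquad\textnormal{and}\qquad\Omega\cdot\bar\Omega=\frac{n|D|}{m}\,.
\end{equation}

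So the image of $\per$ is a fractional ideal of $K$. Its kernel is the Néron-Severi lattice $\NS$, by the Lefschetz theorem on $(1,1)$-classes, and this must have rank $20$. The lattice $T=\NS^\perp$ has rank $2$, the space $T\otimes\C$ is spanned by $\Omega$ and $\bar\Omega$, and $\per$ maps $T\otimes\q$ isomorphically onto $K$. Writing $y\in T\otimes\q$ in the form $t\Omega+\bar t\,\bar\Omega$, we find
\begin{equation}\label{eq-norm}
y\cdot y=\frac{2N(\per y)}{\Omega\cdot\bar\Omega}\,.
\end{equation}

\begin{lem}\label{lem-content}
If $X$ is a convex tiling, then $\per(H)$ is the content $\ia$.
\end{lem}

\begin{proof}
Let $\LL$ be the local system on $X^\circ$ of locally constant $\OO$-valued functions on $C$ on which each $\zeta^*$ acts as $\zeta$. Define $\LL^{-1}$ in the same way with $\zeta^{-1}$. Then $dw$ is a closed form on $X^\circ$ with values in $\LL_\R=\LL\otimes_\z\R$.

Near a cone point $P$, let $w_P$ be the primitive of $dw$ which vanishes at $P$, and let $\rho_P$ be a cut-off function equal to $1$ around $P$. The closed form
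\[ \omega=dw-\sum_P d(\rho_Pw_P) \]
has compact support in $X^\circ$, and has the same integrals as $dw$ on paths between cone points. Draw a tree on $X$ whose vertices are the cone points. Its complement is a disc, so $H^1_c(X^\circ,-)$ is the group of cocycles on the edges of the tree. Thus the class of $\omega$ comes from $H^1_c(X^\circ,\ia\LL)$.

On $S^\circ$, the form $du$ is the differential of a section $u$ of the bundle of tori $\LL^{-1}_\R/\LL^{-1}$, so its class comes from $H^1(S^\circ,\LL^{-1})$. Taking cup products, we see that the form $\omega\wedge du$, extended by zero to $S$, has its periods in $\ia$.

We claim that $\omega\wedge du$ is cohomologous to $\Omega$ on $S$. The difference is exact on $S^\circ$, so its class is a linear combination of components of singular fibres. Both forms vanish on these components, so by Zariski's lemma the class is a multiple of that of a fibre. Both forms also vanish on the zero section, so this multiple is zero. The claim follows, and $\per(H)\subset\ia$.

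Conversely let $\delta$ be a path between cone points. Shorten it so that it ends in small discs, centred at these points, on which $\omega=0$. Carrying the loop $u\in[0,1]$ along it, we sweep out a cylinder in $S$. Its two boundary circles bound above the small discs, since the singular fibres are simply connected. The integral of $\omega\wedge du$ on the resulting $2$-cycle is $\pm\int_\delta dw$. Hence $\ia\subset\per(H)$.
\end{proof}

\subsection{Recovering the dessin}

We use two standard facts (\cite{huybrechts}, chapters 7 and 8). The first is the Torelli theorem: a Hodge isometry between the lattices $H^2$ of two projective K3 surfaces, which takes an ample class to an ample class, is induced by an isomorphism. The second concerns the Weyl group, generated by the reflections in the classes of square $-2$ in $\NS$. It permutes the chambers of the positive cone transitively, one chamber is the ample cone, and each orbit contains at most one nef class.

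Objects attached to a second convex dessin $X'$ of genus $0$ will carry a prime.

\begin{lem}\label{lem-iso}
Let $\phi\colon S\to S'$ be an isomorphism which preserves the class of a fibre, with $\phi^*\Omega'=\Omega$. If $m=3$, assume also that $\phi$ respects each of the three sections given by the fixed points of $\mu$ on $E$. Then $\phi$ covers an isomorphism of curves $\bar\phi\colon X\to X'$ with $\bar\phi^*q'=q$.
\end{lem}

\begin{proof}
The fibration is given by the linear system of a fibre, so $\bar\phi$ exists, and it maps $X^\circ$ onto $X'^\circ$. Locally $\phi$ acts on the fibres by $u\mapsto\epsilon u+t(w)$ with $\epsilon\in\OO^\times$. We have $\epsilon\in\mu$: this is automatic for $m=4,6$, and for $m=3$ it holds because $\epsilon$ fixes the $\sqrt{-3}$-torsion of $E$. Now $\phi^*\Omega'=\Omega$ reads $\epsilon\,\bar\phi^*dw'=dw$, and we take $m$-th powers.
\end{proof}

\begin{prop}\label{prop-torelli}
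Let $X$ and $X'$ be convex tilings. If there is an isometry $h\colon H\to H'$ which preserves the class of a fibre, with $\per'\circ\,h=\per$, then $X$ and $X'$ are isomorphic dessins.
\end{prop}

\begin{proof}
We have $h(\Omega)=\Omega'$, so $h$ is a Hodge isometry. It preserves the positive cone, since it preserves the class of a fibre. Compose it with an element of the Weyl group so that it preserves the ample cone. The periods are not affected. The image of the class of a fibre is now nef, and lies in the Weyl orbit of the class of a fibre of $S'$, so these two are still equal.

By the Torelli theorem and lemma \ref{lem-iso}, there is an isomorphism $\bar\phi\colon X\to X'$ with $\bar\phi^*q'=q$. It takes a cone point $P$ to a cone point, so $\beta'\bar\phi(P)=\infty=\beta(P)$. Lemma \ref{lem-q} gives $\beta'\circ\bar\phi=\beta$.
\end{proof}

\section{The reciprocity law}\label{sec-rec}

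\subsection{The Galois action on periods}

Let $X$ be convex of genus $0$, let $\tau\in\galk$, and put $X'=\tau X$, so that $S'=\tau S$. The roots of unity $e^{2i\pi/f}$ identify $\zh(1)$ with $\zh$, and so identify the étale cohomology group $H^2(S,\zh(1))$ with $H\otimes\zh$. We obtain an isometry
\[ \tau_*\colon H\otimes\zh\longrightarrow H'\otimes\zh\,. \]
It commutes with $\mu$, and it takes the class of a curve $\Gamma$ to the class of $\tau\Gamma$. In particular it maps $\NS$ onto $\NS'$ and preserves ample classes. Usually it does not map $H$ to $H'$, and the next statement measures the defect.

\begin{thm}\label{thm-periods}
We have $\per'\circ\,\tau_*=\psi(\tau)\per$, as maps $H\otimes\zh\to K\otimes\zh$.
\end{thm}

\begin{proof}
We may use $\tau Z$ as the model for $X'$, and $\tau_*$ commutes with $p^*$ and $p_{0*}$. By \eqref{eq-compare}, it suffices to prove the same formula for $\per_0$. Poincaré duality gives an isomorphism of Galois modules
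\[ H^2(E\times E,\zh(1))\cong\Big(\textstyle\bigwedge^2_{\zh}\Oh^2\Big)(-1)\,, \]
where $\Oh^2$ is the Tate module of $E\times E$. On $\Oh^2$ the element $\tau$ acts as $s=s(\tau)$, which multiplies the expression \eqref{eq-det} by $s^2$. The twist divides it by the cyclotomic character $s\bar s$. The net factor is $s/\bar s$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-abelian}]
By proposition \ref{prop-tori} we may assume that $X$ has genus $0$ and $\mu_X\ne\{\pm1\}$. Suppose that $m=6$ and that $\mu_X$ has order $3$. Applying to $w$ the function $\beta_0$ of the triple $(3,3,3)$, we obtain a single-valued map $\beta_1$, which is a convex dessin for that triple, and $\beta=4\beta_1(1-\beta_1)$. It is enough to treat $\beta_1$. So we may assume that $\mu_X=\mu$.

Let $\tau$ fix $K^{ab}$, so that $s(\tau)=1$. The isometry $\tau_*$ maps $T\otimes\zh$ onto $T'\otimes\zh$, and there it agrees with $\per'^{-1}\circ\per$ by theorem \ref{thm-periods}. It therefore maps $T\otimes\q$ onto $T'\otimes\q$. As it also maps $\NS$ onto $\NS'$, it is defined over $\q$ as well as over $\zh$, that is, it maps $H$ onto $H'$. It is a Hodge isometry preserving ample classes, so it is induced by an isomorphism $\phi\colon S\to S'$, with $\phi^*\Omega'=\Omega$.

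An irreducible curve $\Gamma$ of negative self-intersection is determined by its class, so $\phi(\Gamma)=\tau\Gamma$ for any such curve. This applies to the sections. Since $\tau$ fixes the torsion points of $E$, lemma \ref{lem-iso} applies and gives $\bar\phi^*q'=q$.

If $m=6$, case (2) of lemma \ref{lem-q} shows that $\beta'\circ\bar\phi=\beta$. If $m=3$ or $4$, the rotation at some cone point $P$ generates $\mu$, and then $\beta_0$ is totally ramified above $\beta(P)$. The fibre above $P$ is reducible. Taking one of its components for $\Gamma$, we find that $\bar\phi(P)=\tau P$, so $\beta'\bar\phi(P)=\beta(P)$. Case (1) of lemma \ref{lem-q} shows that $\beta'\circ\bar\phi=\beta$. In every case $\tau X\cong X$.
\end{proof}

\subsection{The symbol of a tiling}

From now on $X$ is a convex tiling of degree $mk$, content $\ia$ and level $d$. The classes of a fibre and of the zero section span a unimodular plane in $H$. Its orthogonal complement $L$ is even and unimodular of rank $20$. We define
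\[ W=L\cap\NS=\ker(\per\colon L\to K)\,. \]
This lattice has rank $18$, is stable under $\mu$, and is negative definite by the Hodge index theorem.

The lattices $W$ and $T$ are orthogonal complements of each other in $L$. As $L$ is unimodular, the orthogonal projections map it onto the dual lattices $W^*$ and $T^*$, and they induce isomorphisms
\[ W^*/W\cong L/(W\oplus T)\cong T^*/T\,. \]
By lemma \ref{lem-content}, the map $\per$ identifies $T^*$ with $\ia$. By \eqref{eq-compare} and \eqref{eq-norm}, the bilinear form becomes $\operatorname{Tr}(t_1\bar t_2)/(k|D|)$. The dual of $\ia$ for this form is $k|D|(\sqrt D\,\bar\ia)^{-1}=d\sqrt D\,\ia$, which is therefore the image of $T$. In this way we obtain a $\mu$-equivariant isomorphism
\[ \gamma\colon W^*/W\longrightarrow\ia/d\sqrt D\,\ia\,. \]
In particular $W$ has determinant $d^2|D|$. We recover $L$ as
\begin{equation}\label{eq-glue}
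L=\{\,(x,t)\in W^*\oplus\ia : \gamma(x)\equiv t\,\}\,,\qquad(x,t)^2=x^2+\frac{2N(t)}{k|D|}\,,
\end{equation}
with $\per(x,t)=t$.

The {\em symbol} of $X$ is $(W,\ia,\gamma)$. Two symbols are identified when $\ia=\ia'$ and there is a $\mu$-equivariant isometry $h\colon W\to W'$ with $\gamma'h=\gamma$. Since $\mu$ acts on $W$, multiplying $\gamma$ by an element of $\mu$ does not change the symbol.

\begin{rmk}
The symbol is a topological object. The manifold $S$ is assembled from the flat torus bundle $S^\circ$ and standard neighbourhoods of the singular fibres, and the proof of lemma \ref{lem-content} expresses the class of $\Omega$ as a cup product of classes read off the tiling.
\end{rmk}

\begin{proof}[Proof of theorem \ref{thm-rec}]
If $X$ and $X'$ have the same symbol, they have the same $d$ and the same $k$. Then \eqref{eq-glue} provides an isometry $L\to L'$ preserving the periods. Extend it to $H$ by matching the fibres and the zero sections. Proposition \ref{prop-torelli} shows that $X\cong X'$.

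Now let $X'=\tau X$. Since $\psi(\tau)$ is a unit, theorem \ref{thm-periods} and lemma \ref{lem-content} give $\ia'\otimes\zh=\ia\otimes\zh$, so $\ia'=\ia$. The map $\tau_*$ preserves the fibre and the zero section, so it restricts to a $\mu$-equivariant isometry $W\to W'$. It commutes with the projections from $L\otimes\zh$ and $L'\otimes\zh$ to $W^*/W$ and $W'^*/W'$. Theorem \ref{thm-periods} thus gives $\gamma'\circ\tau_*=\psi(\tau)\gamma$, as claimed. For a Frobenius element at $\varpi$, the value $\psi(\tau)$ agrees with $\varpi/\bar\varpi$ in $U_d/\mu$.
\end{proof}

\subsection{Orbits and moduli fields}

There is very little room for the map $\gamma$ to vary.

\begin{lem}\label{lem-ratio}
Let $X$ and $X'$ be convex tilings with the same content, and let $h\colon W\to W'$ be a $\mu$-equivariant isometry. Then $X$ and $X'$ have the same level $d$, and $\gamma'h=c\gamma$ for some $c\in U_d$.
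\end{lem}

\begin{proof}
The determinants give $d=d'$, so $k=k'$. The map $\gamma'h\gamma^{-1}$ is an $\OO$-linear automorphism of the cyclic module $\ia/d\sqrt D\,\ia$, so it is multiplication by some $c\in\OO$. Write $\ia=(\alpha)$ and pick $x\in W^*$ with $\gamma(x)\equiv\alpha$. Then $(x,\alpha)\in L$ and $(hx,c\alpha)\in L'$. Both have even square, and by \eqref{eq-glue} the difference of the squares is $2(N(c)-1)/(d|D|)$. So $N(c)\equiv1$ modulo $dD$.
\end{proof}

With $X'=X$, we obtain a homomorphism $h\mapsto c$ from the group of $\mu$-equivariant isometries of $W$ to $U_d$. Let $A_X$ be its image, which contains the image of $\mu$.

\begin{prop}\label{prop-field}
The field $KM_X$ is the subfield of $K_d$ fixed by the subgroup $A_X/\mu$ of $U_d/\mu\cong\Gal(K_d/K)$.
\end{prop}

\begin{proof}
By theorem \ref{thm-rec}, an element $\tau\in\galk$ fixes $X$ exactly when $\psi(\tau)\gamma=\gamma h$ for some equivariant isometry $h$ of $W$. This means that the image of $\psi(\tau)$ in $U_d$ lies in $A_X$. Now apply lemma \ref{lem-ring}.
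\end{proof}

\begin{proof}[Proof of theorem \ref{thm-orbits}]
(1) The condition is necessary by theorem \ref{thm-rec}. If it holds, lemma \ref{lem-ratio} shows that the symbol of $X'$ is $(W,\ia,c\gamma)$ with $c\in U_d$. By lemma \ref{lem-ring} there is a $\tau$ with $\psi(\tau)=c$ in $U_d/\mu$. Then $\tau X$ and $X'$ have the same symbol, so they are isomorphic.

(2) As $W$ is definite, its isometries form a finite subgroup of $GL_{18}(\z)$. By Minkowski's lemma this embeds in $GL_{18}(\z/3)$, so the order of $A_X$ is bounded, and we conclude by proposition \ref{prop-field}.

(3) By (2), an element fixing every $K_d$ fixes every convex tiling. Conversely let $\tau$ fix every convex tiling. Complex conjugation replaces the content by its conjugate, and hence so does every element outside $\galk$. By subdivision, every non-zero ideal is a content, so $\tau\in\galk$. Then $\tau$ fixes every $K_f$ by \eqref{eq-tetra}.
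\end{proof}

\section{The case of fullerenes}\label{sec-full}

In this section $m=6$. A fullerene has twelve cone points, the vertices of valency $5$.

\subsection{Computing the lattice}

Cut a fullerene $X$ along a tree whose vertices are the cone points, and unfold the complement in the plane. We get a closed polygon with $22$ sides, matched in pairs by rotations in $\mu$. Let $\Lambda$ be the $\OO$-module of all closed polygons, up to translation, whose $22$ sides are vectors of $\OO$ matched by the same rotations. The polygon of $X$ is an element $v\in\Lambda$. For a polygon with vertices $z_j$, the signed area, in units of one triangle, is
\[ \frac2{\sqrt3}\sum_j\operatorname{Im}(\bar z_jz_{j+1})\,. \]
This is a Hermitian form on $\Lambda$. The construction is Thurston's \cite{thurston}.

\begin{prop}\label{prop-thurston}
The lattice $W$ is isometric to the Hermitian orthogonal complement $v^\perp\subset\Lambda$, with the area as its quadratic form and with $\zeta\in\mu$ acting as the scalar $\bar\zeta$.

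Thus two fullerenes with the same content are conjugate over $\q(\sqrt{-3})$ exactly when their Hermitian lattices $v^\perp$, of rank $9$, are isometric.
\end{prop}

\begin{proof}
We use the notation from the proof of lemma \ref{lem-content}, and we take $\sqrt D=i\sqrt3$. The description by cocycles on the tree says that $\Lambda=H^1_c(X^\circ,\LL)$, and that $v$ is the class of $\omega$. There are $11$ edges and one non-trivial relation, so $\Lambda$ has rank $10$ over $\OO$. For a class in $\Lambda$ represented by a compactly supported form $\omega_1$, put
\[ \iota(\omega_1)=\frac1{\sqrt D}\,(\omega_1\wedge du-\bar\omega_1\wedge d\bar u)\,. \]
The periods of $\omega_1\wedge du$ lie in $\OO$, so this class is integral. It vanishes on a fibre and on the zero section, so it lies in $L$. Since $\int_Edu\wedge d\bar u=-\sqrt D$, we have
\[ \iota(\omega_1)\cdot\iota(\omega_2)=\frac1{\sqrt D}\int_X(\bar\omega_1\wedge\omega_2-\omega_1\wedge\bar\omega_2)\,. \]
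By Stokes' formula, the square of $\iota(\omega_1)$ is the area of the polygon, in units of one triangle.

The last expression is the cup product attached to the unimodular alternating form $(\bar t_1t_2-t_1\bar t_2)/\sqrt D$ on $\LL$. At each cone point the monodromy $\zeta$ has order $6$, and $1-\zeta$ is a unit, so $H^1_c(X^\circ,\LL)=H^1(X^\circ,\LL)$. By Poincaré duality the form on $\Lambda$ is unimodular. Both $\Lambda$ and $L$ have rank $20$ over $\z$, so $\iota$ is an isomorphism. Clearly $\zeta^*\iota(\omega_1)=\iota(\zeta\omega_1)$, which gives the action of $\mu$. Finally $\omega\wedge du$ is cohomologous to $\Omega$, so $\iota(\OO v)$ has finite index in $T$, and $\iota(v^\perp)=W$.
\end{proof}

As an illustration, consider the $1812$ isomers of the molecule $\mathrm C_{60}$, counted up to mirror symmetry \cite{atlas}. These are dessins of degree $180$, with $k=30$. By theorem \ref{thm-orbits} and \eqref{eq-h}, all their moduli fields lie in the single field $K_{30}$, of degree $36$ over $\q$. A Galois orbit contains at most $18$ of the isomers, so there are at least $101$ orbits.

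\subsection{Monodromy groups}

Let $B_k$ be the number of fullerenes with $2k$ faces. We quote two facts from \cite{es2}.
\begin{enumerate}
\item[(a)] $B_k\sim c_0\sum_{j\mid k}j^9$, for an explicit constant $c_0>0$.
\item[(b)] The number of convex triangulations with $2k$ faces and fewer than twelve cone points is $o(k^9)$. (They are counted by quasimodular forms of weight less than $10$.)
\end{enumerate}

\begin{lem}\label{lem-primitive}
Among the reduced fullerenes with $2k$ faces, only $o(k^9)$ have an imprimitive monodromy group.
\end{lem}

\begin{proof}
If the group is imprimitive, $\beta$ factors through a map $g\colon X\to Y$ with $\deg g>1$, where $Y$ is a dessin of degree $>1$. This $Y$ is convex of genus $0$, and the valency of each of its vertices divides $5$ or $6$.

Suppose first that $Y$ has no vertex of valency $5$. Then $Y=\C/\Delta$ for a subgroup $\Delta$ of $\OO\rtimes\mu$, and the cone points of $X$ map to vertices of valency $1$. Such a vertex comes from a point of $\OO$ whose stabilizer in $\Delta$ has order $6$. After a translation we have $\Delta=\mathfrak c\rtimes\mu$ for an ideal $\mathfrak c\ne\OO$, and the points with a stabilizer of order $6$ are those of $\mathfrak c$. So the content of $X$ is contained in $\mathfrak c$, which is excluded.

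Thus $Y$ has a vertex of valency $5$. All the points above it are unramified cone points of $X$, so $\deg g\le12$. Also $Y$ has fewer than twelve cone points, since otherwise they would all have valency $5$ and $X$ would have $12\deg g$ of them. The map $\lambda_{2\sqrt{-3}}$, of degree $12$, sends $0,1,\infty$ to $\infty$. So the corresponding subdivision of $Y$ is a convex triangulation, with $24k/\deg g$ faces and fewer than twelve cone points. By (b) there are $o(k^9)$ possibilities for it, and each comes from at most $12$ dessins $Y$. Finally $g$ has degree at most $12$ and is branched only above the cone points of $Y$, so each $Y$ gives a bounded number of dessins $X$.
\end{proof}

\subsection{Comparison with $\gt(G)$}

We recall the description of $\gtz(G)$ for a non-abelian simple group $G$ (\cite{guillot}, theorem 4.9). Let $\mathscr P_c$ be the set of generating pairs $(x,y)$ of $G$ up to conjugation. The group $Out(G)$ acts freely on it. There is a commuting action of $S_3$, which permutes the conjugacy classes of $x$, $y$ and $(xy)^{-1}$ in the natural way. Put $\Sigma=Out(G)\times S_3$. Then $\gtz(G)$ is the group of permutations of $\mathscr P_c$ that commute with $\Sigma$ and leave the conjugacy classes of $x$ and of $y$ unchanged. It acts on dessins through the quotient $\mathscr P_c/Out(G)$.

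\begin{proof}[Proof of theorem \ref{thm-count}]
(1) The upper bound is (a). By \S\ref{subsec-content} and (a), the number of fullerenes with $2k$ faces which are not reduced is at most
\[ \sum_{\ia\ne\OO,\ N(\ia)\mid k}B_{k/N(\ia)}\le\Big(c_0\sum_{j\ge1}j^{-9}\sum_{\ia\ne\OO}N(\ia)^{-9}+o(1)\Big)k^9\,, \]
which is less than $c_0k^9/2$ for large $k$. By lemma \ref{lem-primitive}, at least $(c_0/2+o(1))k^9$ fullerenes are reduced with a primitive monodromy group.

The cycle types above $0,1,\infty$ are $3^{2k}$, $2^{3k}$ and $5^{12}6^{k-10}$. The sixth power of the last permutation moves exactly $60$ points. By a theorem of Jordan (\cite{dm}, \S3.3), a primitive group of large enough degree with such an element contains the alternating group. For $k$ even the generators are even permutations, so the group is $A_{6k}$.

(2) Choose a representative $t_X\in\mathscr P_c$ for each $X\in\mathscr F_k$. The three cycle types are distinct, and they are preserved by $Aut(G)=S_{6k}$. So if $\sigma t_X=t_{X'}$ with $\sigma\in\Sigma$, then $\sigma\in Out(G)$; it follows that $X=X'$, and then $\sigma=1$. Given a permutation $X\mapsto X^*$ of $\mathscr F_k$, we may therefore define a permutation of $\mathscr P_c$ by $\sigma t_X\mapsto\sigma t_{X^*}$, fixing all other elements. It commutes with $\Sigma$. It preserves conjugacy classes, because each of the three cycle types has a repeated length and so forms a single class in $A_{6k}$. Hence it belongs to $\gtz(G)$.

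(3) The set $\mathscr F_k$ is stable under $\gal$, and its elements have level $k$. By theorem \ref{thm-orbits}, the size of each orbit lies between two fixed multiples of $[K_k:K]$, which is $k^{1+o(1)}$ by \eqref{eq-h}.
\end{proof}

\section{Concluding comments}

We have described the Galois action on one infinite family of dessins, and the method does not go beyond the convex ones. If some valency exceeds the Euclidean bound, the surface $S$ can still be built, but in general it carries several holomorphic $2$-forms. The orthogonal complement of $\Omega$ is then no longer spanned by curves, and we have no control over the action of $\gal$ on it. The description of the orbits of arbitrary dessins remains open, and so does the comparison of $\gal$ with Drinfeld's group $\widehat{GT}$.

Our results do give a concrete test for that comparison. Does $\widehat{GT}$, which also acts on fullerenes, preserve the isometry class of the lattice $W$? Theorem \ref{thm-count} shows that the relations defining $\gt(G)$ do not force this, and our proof for $\gal$ rests on algebraic cycles, for which we know no counterpart in $\widehat{GT}$. A negative answer for a single fullerene would show that $\gal\ne\widehat{GT}$.

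Two smaller questions are also left. For convex dessins which are not tilings we have proved only theorem \ref{thm-abelian}; a complete invariant would have to record whether each cone point lies above $0$, $1$ or $\infty$. And theorem \ref{thm-rec} specifies the Frobenius conjugate of a tiling through its symbol. It would be good to have a rule for cutting and regluing the triangles which produces this conjugate directly.

\begin{thebibliography}{AJP16}

\bibitem[AJP16]{ajp}
N.~A'Campo, L.~Ji and A.~Papadopoulos, \emph{Actions of the absolute Galois group}, arXiv:1603.03387.

\bibitem[AS24]{as}
N.~M. Adrianov and G.~B. Shabat, \emph{Fullerenes and Belyi functions}, arXiv:2401.00176.

\bibitem[Cox89]{cox}
D.~A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem[DM96]{dm}
J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics, vol.~163, Springer, 1996.

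\bibitem[ES17]{es1}
P.~Engel and P.~Smillie, \emph{The number of convex tilings of the sphere by triangles, squares, or hexagons}, arXiv:1702.02614.

\bibitem[ES23]{es2}
P.~Engel and P.~Smillie, with an appendix by J.~Goedgebeur, \emph{Exact enumeration of fullerenes}, arXiv:2304.01655.

\bibitem[FM95]{atlas}
P.~W. Fowler and D.~E. Manolopoulos, \emph{An atlas of fullerenes}, Clarendon Press, 1995.

\bibitem[GJ15]{gj}
G.~González-Diez and A.~Jaikin-Zapirain, \emph{The absolute Galois group acts faithfully on regular dessins and on Beauville surfaces}, Proc. Lond. Math. Soc. (3) \textbf{111} (2015), 775--796.

\bibitem[Gui14]{guillot}
P.~Guillot, \emph{The Grothendieck-Teichmüller group of a finite group and $G$-dessins d'enfants}, arXiv:1407.3112.

\bibitem[Huy16]{huybrechts}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Laz08]{laza}
R.~Laza, \emph{Triangulations of the sphere and degenerations of K3 surfaces}, arXiv:0809.0937.

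\bibitem[Riz05]{rizov}
J.~Rizov, \emph{Complex multiplication for K3 surfaces}, preprint, 2005.

\bibitem[Sch07]{schutt}
M.~Schütt, \emph{Fields of definition of singular K3 surfaces}, Commun. Number Theory Phys. \textbf{1} (2007), 307--321.

\bibitem[ScS09]{ss}
M.~Schütt and T.~Shioda, \emph{Elliptic surfaces}, arXiv:0907.0298.

\bibitem[Shi09]{shimada}
I.~Shimada, \emph{Transcendental lattices and supersingular reduction lattices of a singular K3 surface}, Trans. Amer. Math. Soc. \textbf{361} (2009), 909--949.

\bibitem[SI77]{si}
T.~Shioda and H.~Inose, \emph{On singular K3 surfaces}, Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 119--136.

\bibitem[Sil94]{silverman}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics, vol.~151, Springer, 1994.

\bibitem[SiS97]{singerman}
D.~Singerman and R.~I. Syddall, \emph{Belyi uniformization of elliptic curves}, Bull. London Math. Soc. \textbf{29} (1997), 443--451.

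\bibitem[Thu98]{thurston}
W.~P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. \textbf{1} (1998), 511--549.

\bibitem[US15]{us}
A.~M. Uludağ and İ.~Sağlam, \emph{Hypergeometric Galois actions}, arXiv:1509.07820.

\end{thebibliography}

\end{document}
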